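\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RS}{\widehat{\mathbb{C}}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Equilibrium states for parabolic rational maps]{A short proof of uniqueness of equilibrium states for parabolic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Huneycutt and Thompson: a H\"older potential for a parabolic rational map has a unique equilibrium state, of full support, provided its pressure exceeds its average on every parabolic cycle. The proof also covers their larger class of potentials with the Bowen property on good orbit segments. We establish a Harnack inequality for the sum of the iterates of the transfer operator, and integrate this sum against a conformal measure. This shows that every equilibrium state dominates a multiple of the conformal measure, which gives uniqueness and full support together. We use no specification theorem, adapted metric, inducing scheme or spectral theory. The same estimates show that the equilibrium state is exact.
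\end{abstract}

\maketitle

\section{Introduction}

We give a direct proof of uniqueness of equilibrium states for parabolic rational maps. Let $f:\RS\to\RS$ be a rational map of degree $d\geq2$ with Julia set $J$, and let $\Omega$ be the set of periodic points whose multiplier is a root of unity. This is a finite subset of $J$. The map is \emph{parabolic} if $\Omega\neq\emptyset$ and no critical point lies in $J$.

For a general rational map, Denker, Przytycki and Urba\'nski \cite{DU-ES,Prz,DPU} proved that a H\"older potential $\varphi:J\to\bbR$ has a unique equilibrium state when $\sup\varphi$ is less than the pressure $P(\varphi)$. By work of Inoquio-Renteria and Rivera-Letelier \cite{IR}, it is enough that $\varphi$ be \emph{hyperbolic}, meaning that $\sup\frac1nS_n\varphi<P(\varphi)$ for some $n$, where $S_n\varphi$ is the Birkhoff sum. Huneycutt and Thompson \cite{HT} showed that for parabolic maps one only needs to test the parabolic cycles. Write
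\[
A(\Omega,\varphi)=\max\left\{\tfrac1nS_n\varphi(w): w\in\Omega,\ n\geq1,\ f^nw=w\right\}.
\]
Our aim is a new proof of their main result, \cite[Theorem 1.1]{HT}.

\begin{thm}\label{thm:main}
Let $f$ be a parabolic rational map of degree $d\geq2$, and let $\varphi:J\to\bbR$ be H\"older continuous with $A(\Omega,\varphi)<P(\varphi)$. Then $\varphi$ has exactly one equilibrium state for $(J,f)$, and its support is $J$.
\end{thm}

In \cite[Theorem 3.11]{HT}, H\"older continuity is relaxed to the Bowen property on good orbit segments. We work in that generality, see Theorem \ref{thm:general}. Our estimates also recover the $K$-property, which is \cite[Theorem 1.3]{HT}, in the following form.

\begin{thm}\label{thm:exact}
The equilibrium state in Theorem \ref{thm:main}, and more generally in Theorem \ref{thm:general}, is exact. Hence it has the $K$-property and positive entropy.
\end{thm}

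The idea of the proof is as follows. Normalize so that $P(\varphi)=0$, and let $m$ be a probability measure fixed by the dual of the transfer operator $\cL_\varphi$. Lower the potential to $\psi=\varphi-tu$, where $u>0$ is a test function and $t>0$ is small, and consider the series $H=\sum_{n\geq0}\cL_\psi^n1$. If $\mu$ is any equilibrium state for $\varphi$, the equation $H=1+\cL_\psi H$ gives
\[
\frac1{\max H}\leq t\int u\,d\mu
\qquad\text{and}\qquad
\int(1-e^{-tu})\,dm\leq\frac1{\min H}.
\]
The pressure gap yields a Harnack inequality $\max H\leq C\min H$. Letting $t\to0$, we find that $m\leq C\mu$. Two mutually singular measures cannot both satisfy this bound, and the theorem follows.

We compare this with the other proofs that we know of. The proof in \cite{HT} adapts a metric of Milnor, verifies specification, and invokes a pressure estimate of Call \cite{Call}. It then applies a non-invertible version of the Climenhaga--Thompson theorem \cite{CT}, which builds on Bowen's argument \cite{Bowen}. That theorem carries most of the weight: it constructs a measure, proves a Gibbs bound and ergodicity for it, and excludes competitors by an entropy estimate. None of these steps is needed here. For H\"older potentials, an unpublished argument of Rivera-Letelier, reported in \cite{HT}, shows that the pressure gap implies hyperbolicity, after which one applies the theory in \cite{DU-ES,DPU,IR}. Arima \cite{Arima} uses a Markov partition and a countable-state induced system to treat potentials whose induced potential is locally H\"older. Our proof quotes no uniqueness theorem. Beyond textbook material, it uses only the two facts from \cite{DU} recalled in \S\ref{s:rational}, which are also the starting point of \cite{HT}.

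Several ingredients are borrowed. The orbit decomposition is the one in \cite{HT}, which follows \cite{CT,Call}, and the idea of summing over the length of the bad piece comes from the counting estimates in \cite{CT}. Comparing values of $\cL^n1$ under the Bowen property is classical, see Walters \cite{W01}. So is the link between uniqueness and the derivatives of pressure \cite{W92}. The study of a series near its point of divergence goes back to Patterson \cite{Pat}. Bomfim and Fernandes \cite{BF}, working on the circle, obtain a drop in pressure by examining an equilibrium state of a penalized potential, as we do in \S\ref{s:pressure}. The contribution of this paper is the passage from a Harnack inequality to the bound $m\leq C\mu$, which to our knowledge is new.

In \S\ref{s:background}, we collect background material. In \S\ref{s:main}, we prove Theorem \ref{thm:main}. In \S\ref{s:exact}, we prove Theorem \ref{thm:exact}.

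\section{Background}\label{s:background}

Throughout, $f$ is a parabolic rational map of degree $d\geq 2$. After a M\"obius conjugacy, we assume that $\infty$ is a critical point. Then $J$ is a compact subset of $\mathbb C$, and $f'$ is finite and non-zero on $J$. We use the Euclidean metric, which is Lipschitz equivalent on $J$ to any smooth metric on $\RS$. We write $D(x,r)$ for an open disk, $B(x,r)=D(x,r)\cap J$, and $\|\cdot\|$ for the supremum norm on $J$.

\subsection{Thermodynamic formalism}\label{s:thermo}

The pair $(y,n)$, with $y\in J$ and $n\geq0$, stands for the orbit segment $y,fy,\dots,f^{n-1}y$. We put $S_n\psi=\sum_{i=0}^{n-1}\psi\circ f^i$ and
\[
B_n(y,\eps)=\{y'\in J:|f^iy-f^iy'|<\eps\text{ for }0\leq i<n\}.
\]

\begin{defn}
A function $\psi$ has the \emph{Bowen property} on a collection of orbit segments, at scale $\eps>0$ and with constant $V$, if $|S_n\psi(y)-S_n\psi(y')|\leq V$ for every $(y,n)$ in the collection and every $y'\in B_n(y,\eps)$.
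\end{defn}

Let $\psi:J\to\bbR$ be continuous. Consider the sums $\sum_{y\in F}e^{S_n\psi(y)}$. Let $P_n(\eps)$ be their supremum over $(n,\eps)$-separated sets $F$, and $Q_n(\eps)$ their infimum over $(n,\eps)$-spanning sets $F$. By \cite[Chapter 9]{Walters},
\begin{equation}\label{eq:pressure}
\begin{aligned}
P(\psi)&=\sup_{\eps>0}\limsup_{n\to\infty}\tfrac1n\log P_n(\eps)
=\sup_{\eps>0}\liminf_{n\to\infty}\tfrac1n\log Q_n(\eps)\\
&=\sup_\nu\Big(h_\nu(f)+\int\psi\,d\nu\Big),
\end{aligned}
\end{equation}
where $\nu$ ranges over the invariant Borel probability measures on $J$. A measure attaining the last supremum is an \emph{equilibrium state} for $\psi$. For a positively expansive map, such as $f|_J$, entropy is upper semicontinuous \cite[Chapter 3]{PU}. The equilibrium states for $\psi$ therefore form a non-empty compact convex set, whose extreme points are ergodic \cite[Theorem 9.13]{Walters}.

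\subsection{Dynamics of rational maps}\label{s:rational}

The restriction $f:J\to J$ is a $d$-to-one covering map. We use the following standard facts.
\begin{itemize}
\item[(R1)] For each $\delta>0$ there is $N(\delta)\geq1$ such that $f^n(B(x,\delta))=J$ for all $x\in J$ and $n\geq N(\delta)$. This is \cite[Corollary 14.2]{Milnor} together with compactness.
\item[(R2)] The map $f|_J$ is positively expansive: there is $\beta>0$ such that $y=y'$ whenever $y,y'\in J$ and $|f^iy-f^iy'|\leq\beta$ for all $i\geq0$ \cite[Theorem 4]{DU}.
\item[(R3)] For each neighborhood $U$ of $\Omega$ in $J$ there is $r>0$ such that no disk $D(x,r)$ with $x\in J\setminus U$ meets the forward orbit of a critical point \cite[Lemma 2]{DU}.
\end{itemize}
By compactness, (R2) implies that
\begin{equation}\label{eq:shrink}
\sup\{|y-y'|: y,y'\in J,\ |f^iy-f^iy'|\leq\beta\text{ for }0\leq i\leq n\}\to0
\quad\text{as }n\to\infty.
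\end{equation}

We call a closed neighborhood $U$ of $\Omega$ in $J$ \emph{isolating} if $\bigcap_{n\geq0}f^{-n}U=\Omega$. Every small enough closed neighborhood is isolating. Indeed, suppose that each $f^ix$ lies within $\rho$ of a point $w_i\in\Omega$. If $\rho$ is small, then continuity of $f$ and finiteness of $\Omega$ force $w_{i+1}=fw_i$, and so $x=w_0$ by (R2).

The next two lemmas are well known for open expansive maps, see \cite[Chapter 4]{PU}. We include their proofs for completeness.

\begin{lemma}\label{lem:pullback}
For each $\eps>0$ there is $\delta>0$ with the following property. If $y\in J$, $n\geq0$ and $z'\in B(f^ny,\delta)$, then there is $y'\in f^{-n}z'$ with $|f^iy-f^iy'|<\eps$ for $0\leq i\leq n$.
\end{lemma}

\begin{proof}
We may assume $\eps\leq\beta$. Since $f$ is a covering of the compact set $J$, there is $\eps'>0$ with $B(fy,\eps')\subset f(B(y,\eps))$ for all $y\in J$. Choose $n_0$ so that the supremum in \eqref{eq:shrink} is less than $\eps'$ for $n\geq n_0$. Using the covering property $n_0$ times, choose $\delta$ so that the conclusion holds for all $n\leq n_0$.

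Suppose that it holds for some $n\geq n_0$, and let $z'\in B(f^{n+1}y,\delta)$. Applied to $fy$, it gives $w\in f^{-n}z'$ with $|f^{i+1}y-f^iw|<\eps$ for $0\leq i\leq n$. Then $|fy-w|<\eps'$, so $w=fy'$ for some $y'\in B(y,\eps)$. This is the conclusion for $n+1$.
\end{proof}

\subsection{The transfer operator}\label{s:transfer}

For continuous $\psi$, the transfer operator is the positive operator on $C(J)$ whose iterates are
\[
\cL_\psi^nu(x)=\sum_{y\in f^{-n}x}e^{S_n\psi(y)}u(y).
\]

\begin{lemma}\label{lem:growth}
For every continuous $\psi$, we have $\frac1n\log\cL_\psi^n1\to P(\psi)$ uniformly on $J$.
\end{lemma}

\begin{proof}
By (R2), the set $f^{-n}x$ is $(n,\beta)$-separated, so $\cL_\psi^n1(x)\leq P_n(\beta)$. Given $\eps>0$, take $\delta$ from Lemma \ref{lem:pullback} and let $N=N(\delta)$. For any $y\in J$, the ball $B(f^ny,\delta)$ meets $f^{-N}x$, so $B_n(y,\eps)$ meets $f^{-(n+N)}x$. Thus $f^{-(n+N)}x$ is $(n,\eps)$-spanning, and $Q_n(\eps)\leq e^{N\|\psi\|}\cL_\psi^{n+N}1(x)$. Now apply \eqref{eq:pressure}.
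\end{proof}

Let $\varphi$ be continuous. The Schauder--Tychonoff theorem, applied to the map $\nu\mapsto\cL_\varphi^*\nu/(\cL_\varphi^*\nu)(J)$, gives a probability measure $m$ with $\cL_\varphi^*m=\kappa m$ for some $\kappa>0$. Since $\kappa^n=\int\cL^n_\varphi1\,dm$, Lemma \ref{lem:growth} shows that $\kappa=e^{P(\varphi)}$. We call $m$ a \emph{conformal measure} for $\varphi$. It has full support: if $u\in C(J)$ is non-negative and not identically zero, then $\cL_\varphi^nu>0$ for large $n$ by (R1), so $\int u\,dm=\kappa^{-n}\int\cL_\varphi^nu\,dm>0$.

\section{Proof of main result}\label{s:main}

Fix an isolating neighborhood $U$ of $\Omega$. Let $E=J\setminus U$, and let $\chi$ be the characteristic function of $E$.

\begin{defn}
For $\eta>0$, the collections of \emph{good} and \emph{bad} orbit segments are
\begin{align*}
\cG(\eta)&=\{(y,n):S_k\chi(f^{n-k}y)\geq\eta k\text{ for }1\leq k\leq n\},\\
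\cB(\eta)&=\{(z,k):S_k\chi(z)\leq\eta k\}.
\end{align*}
Segments of length zero belong to both.
\end{defn}

Every segment $(y,n)$ is a good segment followed by a bad one. To see this, take the largest $k\leq n$ with $(f^{n-k}y,k)\in\cB(\eta)$. If $(y,n-k)$ were not good, it would end with a non-empty bad segment, and attaching this to $(f^{n-k}y,k)$ would contradict maximality.

\subsection{The Bowen property}

The following is the analogue of \cite[Lemma 3.8]{HT}. Koebe's theorem takes the place of the Milnor metric.

\begin{lemma}\label{lem:bowen}
For each $\eta>0$ there is $\eps>0$ such that every H\"older function has the Bowen property on $\cG(\eta)$ at scale $\eps$.
\end{lemma}

\begin{proof}
Take $r$ from (R3), small enough that $2r<\diam J$, and let $N_0=N(r/8)$. We claim that
\begin{equation}\label{eq:koebe}
|(f^j)'(y)|\geq2\qquad\text{whenever } j\geq N_0\text{ and }f^jy\in E.
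\end{equation}
The disk $D=D(f^jy,r)$ contains no critical value of $f^j$, so it carries a univalent branch $g$ of $f^{-j}$ with $g(f^jy)=y$. This branch omits $\infty$, because $\infty$ is a critical point and hence $f^j(\infty)\notin D$. If $|(f^j)'(y)|<2$, Koebe's one-quarter theorem gives $g(D)\supset D(y,r/8)$. Then $J=f^j(B(y,r/8))\subset D$, contrary to the choice of $r$. This proves \eqref{eq:koebe}.

Let $(y,n)\in\cG(\eta)$ and $0\leq\ell<n$. During the time interval $[\ell,n-1]$, the orbit of $y$ makes $p\geq\eta(n-\ell)$ visits to $E$, and the last is at time $n-1$. Counting backwards from that visit, cut the interval at every $N_0$th visit. We obtain $\lceil p/N_0\rceil$ pieces. Each ends at a visit, and all but the earliest have length at least $N_0$. The chain rule and \eqref{eq:koebe} give
\[
|(f^{n-1-\ell})'(f^\ell y)|\geq c\,2^{p/N_0}\geq c\,\sigma^{2(n-\ell)},
\]
where $c=\frac12\min\{1,\min_J|f'|\}^{N_0}>0$ and $\sigma=2^{\eta/(2N_0)}>1$.

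Since $f$ is holomorphic near $J$ and $\min_J|f'|>0$, we can choose $\eps>0$ so that $|fz-fz'|\geq\sigma^{-1}|f'(z)|\,|z-z'|$ for $z\in J$ and $z'\in B(z,\eps)$. For $y'\in B_n(y,\eps)$, it follows that
\[
\eps>|f^{n-1}y-f^{n-1}y'|\geq c\,\sigma^{n-\ell}|f^\ell y-f^\ell y'|.
\]
If $u$ is H\"older with exponent $\alpha$ and constant $K$, then summing over $\ell$ gives $|S_nu(y)-S_nu(y')|\leq K(\eps/c)^\alpha\sum_{k\geq1}\sigma^{-\alpha k}$.
\end{proof}

\subsection{Pressure estimate}\label{s:pressure}

This is the only step that uses the pressure gap.

\begin{lemma}\label{lem:bad}
Let $\varphi$ be continuous with $A(\Omega,\varphi)<P(\varphi)=0$. There are $\eta>0$ and a summable sequence $(b_k)_{k\geq0}$ such that for all $x\in J$ and $k\geq0$,
\[
\sum_{z\in f^{-k}x,\ (z,k)\in\cB(\eta)}e^{S_k\varphi(z)}\leq b_k.
\]
\end{lemma}

\begin{proof}
Let $v=\min\{1,\dist(\cdot,U)\}$. This continuous function vanishes exactly on $U$, and $v\leq\chi$. Let $\nu$ be an equilibrium state for $\varphi-v$. If $\int v\,d\nu>0$, then $P(\varphi-v)\leq P(\varphi)-\int v\,d\nu<0$. Otherwise $\nu(U)=1$, and so $\nu(\Omega)=1$ because $U$ is isolating. Then $h_\nu(f)=0$ and $P(\varphi-v)=\int\varphi\,d\nu\leq A(\Omega,\varphi)<0$.

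In both cases we can fix $0<\eta<-P(\varphi-v)$. A bad segment $(z,k)$ satisfies $S_kv(z)\leq\eta k$, so the sum in the statement is at most $b_k:=e^{\eta k}\|\cL_{\varphi-v}^k1\|$. By Lemma \ref{lem:growth}, $b_k$ decays exponentially.
\end{proof}

\subsection{A Harnack inequality}

If $P(\psi)<0$, then by Lemma \ref{lem:growth} the series
\[
H_\psi=\sum_{n\geq0}\cL_\psi^n1
\]
converges uniformly, and $H_\psi=1+\cL_\psi H_\psi>1$.

\begin{prop}\label{prop:harnack}
Let $\varphi$ be continuous with $A(\Omega,\varphi)<P(\varphi)=0$, and suppose that $\varphi$ has the Bowen property on $\cG(\eta)$ for every $\eta>0$. There is a constant $C$ such that for every Lipschitz function $u>0$ and all sufficiently small $t>0$, the potential $\psi=\varphi-tu$ satisfies
\[
\max H_\psi\leq C\min H_\psi.
\]
\end{prop}

\begin{proof}
Take $\eta$ and $(b_k)$ from Lemma \ref{lem:bad}. Fix $\eps\leq\beta/2$ so small that Lemma \ref{lem:bowen} applies and that $\varphi$ has the Bowen property on $\cG(\eta)$ at scale $\eps$, with constant $V$. Take $\delta$ from Lemma \ref{lem:pullback}, and let $N=N(\delta)$. None of these choices depends on $u$ or $t$.

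We have $P(\psi)\leq-t\min u<0$, so $H_\psi$ is defined. For small $t$, we have $\|\psi\|\leq\|\varphi\|+1$, and by Lemma \ref{lem:bowen}, $\psi$ has the Bowen property on $\cG(\eta)$ at scale $\eps$ with constant $V+1$. Write
\[
G_j(z)=\sum_{y\in f^{-j}z,\ (y,j)\in\cG(\eta)}e^{S_j\psi(y)}.
\]
For $y\in f^{-n}x$, split $(y,n)$ into a good segment $(y,n-k)$ and a bad segment $(z,k)$, where $z=f^{n-k}y\in f^{-k}x$. Sum first over $y$ and then over $z$. Since $\psi\leq\varphi$, Lemma \ref{lem:bad} gives
\begin{equation}\label{eq:split}
\cL_\psi^n1(x)\leq\sum_{k=0}^nb_k\sup_JG_{n-k}.
\end{equation}

Now let $z,x'\in J$ be arbitrary, and use (R1) to choose $z'\in B(z,\delta)$ with $f^Nz'=x'$. Lemma \ref{lem:pullback} assigns to each $y\in f^{-j}z$ a point $y'\in f^{-j}z'$ whose orbit stays within $\eps$ of that of $y$ up to time $j$. This assignment is injective by (R2), since two points with the same $y'$ have orbits which are $2\eps$-close up to time $j$ and equal from then on. The Bowen property gives
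\begin{equation}\label{eq:move}
G_j(z)\leq e^{V+1}\cL_\psi^j1(z')\leq C_0\,\cL_\psi^{j+N}1(x'),
\end{equation}
where $C_0=\exp(V+1+N\|\varphi\|+N)$. Inserting \eqref{eq:move} into \eqref{eq:split} and summing over $n$, we obtain $H_\psi(x)\leq CH_\psi(x')$ with $C=C_0\sum_kb_k$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:bowen}, Theorem \ref{thm:main} is a special case of the next result. So is \cite[Theorem 3.11]{HT}, where $\Omega$ consists of fixed points and $U$ is one particular small isolating neighborhood.

\begin{thm}\label{thm:general}
Let $f$ be a parabolic rational map of degree $d\geq2$, and define $\cG(\eta)$ using any isolating neighborhood of $\Omega$. Let $\varphi:J\to\bbR$ be continuous, with the Bowen property on $\cG(\eta)$ for every $\eta>0$, and suppose that $A(\Omega,\varphi)<P(\varphi)$. Then $\varphi$ has exactly one equilibrium state $\mu$, and its support is $J$. Moreover, if $m$ is a conformal measure for $\varphi$, then $m\leq C\mu$ for some constant $C$.
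\end{thm}

\begin{proof}
Subtracting a constant from $\varphi$, we assume that $P(\varphi)=0$, so that $\cL_\varphi^*m=m$. Let $\mu$ be any equilibrium state for $\varphi$. Let $u$, $t$, $\psi=\varphi-tu$ and $C$ be as in Proposition \ref{prop:harnack}, and write $H=H_\psi$ and $M=\max H$.

We have $\cL_\psi H=H-1\leq(1-1/M)H$, and hence $\cL_\psi^n1\leq\cL_\psi^nH\leq(1-1/M)^nM$. By the variational principle and Lemma \ref{lem:growth},
\begin{equation}\label{eq:mu}
-t\int u\,d\mu=h_\mu(f)+\int\psi\,d\mu\leq P(\psi)\leq\log\Big(1-\frac1M\Big)\leq-\frac1M.
\end{equation}
On the other hand, integrating $H=1+\cL_\varphi(e^{-tu}H)$ against $m$ and using $H\geq M/C$ gives
\begin{equation}\label{eq:m}
1=\int(1-e^{-tu})H\,dm\geq\frac MC\int(1-e^{-tu})\,dm.
\end{equation}
Together, \eqref{eq:mu} and \eqref{eq:m} show that
\[
\int\frac{1-e^{-tu}}t\,dm\leq\frac C{tM}\leq C\int u\,d\mu.
\]
Letting $t\to0$, we get $\int u\,dm\leq C\int u\,d\mu$. Every non-negative continuous function is a uniform limit of positive Lipschitz functions, so $m\leq C\mu$.

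Since $m$ has full support, so does $\mu$. Distinct ergodic measures are mutually singular, so at most one of them dominates $m/C$. The non-empty compact convex set of equilibrium states thus has only one extreme point, and it is therefore a single measure.
\end{proof}

\section{Exactness and positive entropy}\label{s:exact}

An invariant measure $\mu$ is \emph{exact} if $\mu(Y)\in\{0,1\}$ for every set $Y$ which, for each $j$, has the form $f^{-j}Y_j$ with $Y_j$ Borel. By Rokhlin \cite{Rokhlin}, the natural extension of an exact system has the $K$-property, and its entropy is positive unless $\mu$ is a point mass. Our measure has full support, so it remains only to prove exactness. The argument is in the spirit of the lower bound method of Lasota and Yorke \cite{LY}.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We keep the notation of \S\ref{s:main}, with $P(\varphi)=0$ and $\cL=\cL_\varphi$. For a Borel set $Z$ and $w\in C(J)$, the identity $\cL^*m=m$ gives
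\begin{equation}\label{eq:dual}
\int_{f^{-j}Z}w\,dm=\int_Z\cL^jw\,dm.
\end{equation}

First we show that $\mu\ll m$. If $m(Z)=0$, then $Z'=\bigcup_{j\geq0}f^{-j}Z$ is $m$-null by \eqref{eq:dual}, so $\mu(J\setminus Z')\geq1/C$. Since $f^{-1}Z'\subset Z'$ and $\mu$ is ergodic, we get $\mu(Z')=0$, and hence $\mu(Z)=0$.

Let $u\geq0$ be continuous, and let $\omega_j$ be the supremum of $|u(y)-u(y')|$ over pairs whose orbits are $\beta$-close at times $0,\dots,j$. By \eqref{eq:shrink}, $\omega_j\to0$. We repeat the derivation of \eqref{eq:split} and \eqref{eq:move} with $\psi=\varphi$, multiplying the term of each $y$ by $u(y)$. As $u(y)\leq u(y')+\omega_j$ in \eqref{eq:move}, the result is
\begin{equation}\label{eq:weighted}
\max\cL^nu\leq C_0\sum_{k=0}^nb_k\min\cL^{n-k+N}(u+\omega_{n-k}).
\end{equation}

Suppose that $\mu(Y)>0$ and $Y=f^{-j}Y_j$ for every $j$. Then $\mu(Y_j)=\mu(Y)$, so $a=\inf_jm(Y_j)$ is positive because $\mu\ll m$. By \eqref{eq:dual}, we have $a\min\cL^jw\leq\int_Yw\,dm$ for every continuous $w\geq0$. Thus \eqref{eq:weighted} gives
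\[
\int u\,dm=\int\cL^nu\,dm\leq\frac{C_0}a\sum_{k=0}^nb_k\Big(\int_Yu\,dm+\omega_{n-k}\Big).
\]
Letting $n\to\infty$, we obtain $\int u\,dm\leq(C/a)\int_Yu\,dm$ for all continuous $u\geq0$. It follows that $m(J\setminus Y)=0$, and so $\mu(Y)=1$.
\end{proof}

A potential is hyperbolic precisely when all of its equilibrium states have positive entropy \cite[Proposition 3.1]{IR}. As in \cite{HT}, we conclude that for the potentials considered here, the gap $A(\Omega,\varphi)<P(\varphi)$ implies hyperbolicity. The converse is immediate from the definitions.

\end{document}
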